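\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}

\title{A Square-Integral Force Bound and Growth Estimates\\
for the Vlasov--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, elementary proof that, for compactly supported
classical solutions of the repulsive Vlasov--Poisson system in three
dimensions, the velocities are $O(t^{1/11})$ and the electric field is
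$O(t^{-7/33})$. These bounds contain Z.~Wang's theorem with exponents $2/21$
and $-13/63$. The proof rests on one inequality for the time integral of the
squared force along a characteristic. It is used twice: once on average, and
once for the fastest particle.
\end{abstract}

\section{Introduction}

\subsection{Background and previous results}

A cloud of like charges moving without collisions is described by a density
$f(t,x,v)\ge0$, with $x,v\in\R^3$, which obeys the repulsive Vlasov--Poisson
system
\begin{equation}\label{eq:VP}
\begin{aligned}
 &\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad f|_{t=0}=f_0,\\
 &E(t,x)=\frac1{4\pi}\int_{\R^3}\frac{x-y}{|x-y|^3}\rho(t,y)\dd y,
 \qquad \rho(t,x)=\int_{\R^3}f(t,x,v)\dd v.
\end{aligned}
\end{equation}
Every datum
\begin{equation}\label{eq:data}
 0\le f_0\in C_c^1(\R^3\times\R^3)
\end{equation}
has a unique global classical solution
\cite{LionsPerthame,Pfaffelmoser,SchaefferGlobal}. On bounded time intervals
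its support and its field are bounded. Its characteristic flow is $C^1$,
preserves Lebesgue measure, and transports $f$; see \cite{ReinSurvey}. The
question considered here is the size, for large $t$, of
\[
 R_f(t):=\sup\{|v|:(x,v)\in\supp f(t)\},
\]
where $R_f=0$ if $f_0\equiv0$.

The dispersive estimate of Illner--Rein and Perthame
\cite{IllnerRein,Perthame} controls velocities only in the mean. It was
turned into sublinear bounds for $R_f$ by Rein, Pallard, Chen--Zhang and
Chen--Li \cite{ReinGrowth,PallardKRM,PallardJDE,ChenZhang,ChenLi}, the last
of whom reached the exponent $2/15$ up to a logarithm. Wang
\cite[Theorem~1.1]{WangGrowth} then proved
\begin{equation}\label{eq:wang}
\begin{aligned}
 R_f(t)&\le C(1+t)^{2/21}\log^{4/21}(2+t),\\
 \|E(t)\|_{L^\infty}&\le C(1+t)^{-13/63}\log^{16/63}(2+t).
\end{aligned}
\end{equation}
That proof takes as inputs the theorem of Chen and Li, their lower bound for
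an adaptive time scale, and a covering lemma of Schaeffer
\cite{SchaefferAsymptotic}. It adds a Coulomb-corrected particle energy, a
partition of phase space into seven pieces, and an iteration over record
times.

In a later preprint, Wang \cite{WangUniform} obtained the stronger conclusion
$\sup_tR_f(t)<\infty$. This second argument keeps the corrected energy and a
rough form of the Chen--Li bound. It combines them with a passage lemma for
pairs of particles, a fifth-order moment estimate, and space-time density
bounds derived from Brenier's transport map by Serre's method of compensated
integrability \cite{Serre}.

The aim of this note is to reach \eqref{eq:wang} by a much shorter route. From
\cite{WangUniform} it retains the integration by parts behind the passage
lemma, and the plan of treating the whole cloud before a single particle. It
needs no corrected energy, no optimal transport, and no earlier growth bound.

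\subsection{Main result}

\begin{theorem}[Velocity growth and field decay]\label{thm:main}
Under assumption \eqref{eq:data}, there is a constant $C=C(f_0)$ such that
the classical solution of \eqref{eq:VP} satisfies
\[
 R_f(t)\le C(1+t)^{1/11},
 \qquad
 \|E(t)\|_{L^\infty(\R^3)}\le C(1+t)^{-7/33}
 \qquad(t\ge0).
\]
In particular, both estimates in \eqref{eq:wang} hold for all $t\ge0$.
\end{theorem}

\begin{remark}
The last assertion follows from $1/11<2/21$, $7/33>13/63$ and
$\log(2+t)\ge\log2$. Theorem~\ref{thm:main} does not recover the uniform bound
of \cite{WangUniform}. The contribution is the proof, and the small gain in
the exponent is what frees us from tracking logarithms.
\end{remark}

\subsection{The square-integral mechanism and proof strategy}

Along a characteristic $(X,V)$, the vector $P=(1+t)V-X$ changes only through
the force. Fix one characteristic, the \emph{target}, and mark it with a star.
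The others are \emph{sources}. We estimate
\[
 \int|P_*|^3|\dot P_*|^2\dd t.
\]
Since $f$ is bounded, a ball around the target can contain a large mass only
if many sources move quickly through it. A source can return to the ball
repeatedly only if it or the target is accelerated. With a suitable weight on
pairs, these two facts bound the integral above, which is quadratic in the
force, by integrals that are linear in the force.

Averaging over the target therefore gives an inequality that closes by
Cauchy--Schwarz. The resulting bound is then inserted into the same estimate
for a target that maximizes $|P|$.

\paragraph{Notation and organization.}
From now on we translate time so that the datum is prescribed at $t=1$; thus
$1+t$ becomes $t$. We assume $f_0\not\equiv0$. Constants $C$ depend on $f_0$
alone, and $\one$ is an indicator function. Section~\ref{sec:framework} proves
three preparatory lemmas, Section~\ref{sec:force} proves the square-integral
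bound, and Section~\ref{sec:closing} contains its two applications.

\section{The characteristic framework}\label{sec:framework}

\subsection{Dispersive variables}

Label the characteristics $\dot X=V$, $\dot V=E(t,X)$ by their initial points
in the compact set $\Omega=\supp f_0$, and give $\Omega$ the finite measure
$\dd\mu=f_0\dd x\dd v$. Labels are suppressed, and $\dd\mu_*$ means
integration over the label of the target. Set
\[
 Y=\frac Xt,\qquad P=tV-X.
\]
(See \cite{DolbeaultRein} for rescalings of this kind.) The equations of
motion become
\begin{equation}\label{eq:motion}
 \dot Y_*=\frac{P_*}{t^2},
 \qquad
 \dot P_*=tE(t,X_*)=\frac1{4\pi t}\int\frac{Y_*-Y}{|Y_*-Y|^3}\dd\mu.
\end{equation}
The map $(x,v)\mapsto(x/t,tv-x)$ has determinant one. Hence, at each time,
the image of $\mu$ under $(Y,P)$ has density at most $\|f_0\|_{L^\infty}$, and
\begin{equation}\label{eq:volume}
 \mu\{|Y-y|\le R,\ |P-p|\le r\}\le CR^3r^3
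 \qquad(y,p\in\R^3,\ R,r\ge0).
\end{equation}
Coulomb integrals will be reduced to masses of balls through the identity
\begin{equation}\label{eq:layer}
 \frac1{|z|^2}=2\int_0^\infty\one_{\{|z|\le R\}}\frac{\dd R}{R^3}.
\end{equation}

\subsection{The dispersive estimate and basic force bounds}

The first lemma is the estimate of \cite{IllnerRein,Perthame}. Its proof is
brief in these variables.

\begin{lemma}[Dispersion]\label{lem:dispersion}
For $t\ge1$,
\begin{equation}\label{eq:dispersion}
 \int|P|^2\dd\mu\le Ct.
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\int|P|^2\dd\mu$ and
$W=\frac1{4\pi}\iint|Y-Y_*|^{-1}\dd\mu\dd\mu_*$. By \eqref{eq:motion} and an
exchange of the two labels,
\[
 \dot K=\frac1{4\pi t}\iint
 \frac{(P-P_*)\cdot(Y-Y_*)}{|Y-Y_*|^3}\dd\mu\dd\mu_*=-t\dot W.
\]
To justify the formula for $\dot W$, replace $|z|^{-1}$ by
$(\varepsilon^2+|z|^2)^{-1/2}$, integrate in time, and let $\varepsilon\to0$.
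Dominated convergence applies because $P$ and
$\iint|Y-Y_*|^{-2}\dd\mu\dd\mu_*$ are bounded on bounded time intervals.
It follows that $(K/t+W)'=-K/t^2\le0$. Since $W\ge0$, we get
$K(t)\le t\,(K(1)+W(1))$.
\end{proof}

The first bound in the next lemma is the usual interpolation estimate for the
field of slow particles. The other two follow from it by symmetry.

\begin{lemma}[Slow particles]\label{lem:slow}
For $t\ge1$, $\lambda\ge0$ and $y\in\R^3$,
\begin{align}
 \int_{\{|P|\le\lambda\}}\frac{\dd\mu}{|Y-y|^2}
 &\le Ct^{1/3}\lambda^{4/3},\label{eq:slow-field}\\
 \int|\dot P|\dd\mu&\le C,\label{eq:mean-force}\\
 \int_{\{|P|\le\lambda\}}|P|^2|\dot P|\dd\mu
 &\le Ct^{1/3}\lambda^{4/3}.\label{eq:slow-force}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:volume}, \eqref{eq:dispersion} and Chebyshev's inequality,
$\mu\{|Y-y|\le R\}\le C(R^3r^3+tr^{-2})$ for all $r>0$. Taking $r^5=t/R^3$
gives the bound $Ct^{3/5}R^{6/5}$. By \eqref{eq:layer} and
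\eqref{eq:volume}, the left side of \eqref{eq:slow-field} is therefore at most
\[
 C\int_0^\infty\min\{\lambda^3,\,t^{3/5}R^{-9/5}\}\dd R
 \le Ct^{1/3}\lambda^{4/3}.
\]
Next, symmetry in the labels, \eqref{eq:slow-field} with $\lambda=|P_*|$, and
H\"older's inequality give
\[
 t\int|\dot P_*|\dd\mu_*
 \le\iint_{\{|P|\le|P_*|\}}\frac{\dd\mu\dd\mu_*}{|Y-Y_*|^2}
 \le Ct^{1/3}\int|P_*|^{4/3}\dd\mu_*\le Ct.
\]
Finally,
$\one_{\{|P_*|\le\lambda\}}|P_*|^2
\le\one_{\{|P|\le\lambda\}}|P_*|^2+\one_{\{|P_*|\le\lambda\}}|P|^2$,
and exchanging the labels swaps the two terms on the right. Thus
\[
 t\int_{\{|P_*|\le\lambda\}}|P_*|^2|\dot P_*|\dd\mu_*
 \le\int|P_*|^2\int_{\{|P|\le\lambda\}}\frac{\dd\mu}{|Y-Y_*|^2}\dd\mu_*
 \le Ct^{4/3}\lambda^{4/3}.\qedhere
\]
\end{proof}

\subsection{Weighted crossing}

The next lemma is a variant of the first step in Wang's passage lemma
\cite[Section~2.2]{WangUniform}, with a multiplier of Morawetz type
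\cite{Morawetz}. When $\Psi$ is the unit tangent, it is a local form of the
inequality between length and total curvature of F\'ary and Chakerian
\cite{Fary,Chakerian}.

\begin{lemma}[Weighted length inside a ball]\label{lem:crossing}
Let $Z\in C^1([t_0,t_1];\R^3)$. Let $\Psi:[t_0,t_1]\to\R^3$ be Lipschitz, with
$\Psi(t)$ a nonnegative multiple of $\dot Z(t)$ for each $t$. Then, for every
$R>0$,
\[
 \frac1R\int_{t_0}^{t_1}\one_{\{|Z|\le R\}}|\Psi||\dot Z|\dd t
 \le6\Big(|\Psi(t_0)|+\int_{t_0}^{t_1}|\dot\Psi|\dd t\Big).
\]
\end{lemma}

\begin{proof}
The field $h(z)=z/\sqrt{R^2+|z|^2}$ satisfies $|h|\le1$ and
\[
 \xi\cdot Dh(z)\xi\ge\frac{R^2|\xi|^2}{(R^2+|z|^2)^{3/2}}
 \ge\frac{|\xi|^2}{3R}\one_{\{|z|\le R\}}
 \qquad(\xi\in\R^3).
\]
Integration by parts therefore gives
\[
 \frac1{3R}\int_{t_0}^{t_1}\one_{\{|Z|\le R\}}|\Psi||\dot Z|\dd t
 \le\int_{t_0}^{t_1}\Psi\cdot\frac{\mathrm d}{\mathrm dt}h(Z)\dd t
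 \le|\Psi(t_0)|+|\Psi(t_1)|+\int_{t_0}^{t_1}|\dot\Psi|\dd t.
\]
It remains to use $|\Psi(t_1)|\le|\Psi(t_0)|+\int_{t_0}^{t_1}|\dot\Psi|\dd t$.
\end{proof}

\section{Weighted estimates for the force}\label{sec:force}

Fix $T\ge1$ and put
\[
 Q:=\max_{[1,T]\times\Omega}|P|<\infty.
\]
Our eventual goal is $Q\le CT^{12/11}$, so we may assume that
\begin{equation}\label{eq:large}
 Q\ge3T,\qquad Q\ge2\max_\Omega|P(1)|.
\end{equation}
Write $L:=\log Q\ge1$ and, for $\lambda\ge0$,
\[
 D_\lambda(t):=\int_{\{|P|>\lambda\}}|P|^2|\dot P|\dd\mu.
\]

\begin{proposition}[Square-integral bound]\label{prop:square}
Assume \eqref{eq:large}. For every target in $\Omega$, every interval
$[t_0,t_1]\subset[1,T]$ and every $\lambda\ge0$,
\begin{equation}\label{eq:square}
 \int_{t_0}^{t_1}|P_*|^3|\dot P_*|^2\dd t\le CL^2\cB,
\end{equation}
where
\[
 \cB:=T|P_*(t_0)|^3
 +\int_{t_0}^{t_1}|P_*|^2\big(T|\dot P_*|+D_\lambda\big)\dd t
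 +\lambda^3Q\Big(Q+\int_{t_0}^{t_1}|\dot P_*|\dd t\Big).
\]
\end{proposition}

To prove it, we choose the weight $\Psi$ for Lemma~\ref{lem:crossing} and then
bound the squared force by the integrand of that lemma.

\subsection{The pair weight}

For each source, define
\[
 Z=Y-Y_*,\qquad u=P-P_*,\qquad
 m=\max\big\{\lambda,\min\{|P|,|P_*|\}\big\},\qquad
 \Psi=m^3|u|u.
\]
The function $\Psi$ is Lipschitz on $[1,T]$ and is a nonnegative multiple of
$\dot Z=u/t^2$.

\begin{lemma}[Bounds for the weight]\label{lem:weight}
On $[1,T]$,
\begin{align}
 |P_*|^3\min\{|P|,|u|\}^3&\le8t^2|\Psi||\dot Z|,\label{eq:weight-lower}\\
 |\Psi|&\le4\big(|P|^2|P_*|^3+\lambda^3Q^2\big),\label{eq:weight-upper}
\end{align}
and, for almost every $t$,
\begin{equation}\label{eq:weight-derivative}
 |\dot\Psi|\le16\big(\one_{\{|P|>\lambda\}}|P|^2|P_*|^2+\lambda^3Q\big)
 \big(|\dot P|+|\dot P_*|\big).
\end{equation}
\end{lemma}

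\begin{proof}
Since $t^2|\Psi||\dot Z|=(m|u|)^3$, inequality \eqref{eq:weight-lower} says
that $|P_*|\min\{|P|,|u|\}\le2m|u|$. If $|P_*|\le|P|$, this holds because
$m\ge|P_*|$. Otherwise it holds because $m\ge|P|$ and
$|P_*|\le2\max\{|P|,|u|\}$.

For the other two bounds we use, almost everywhere,
\[
 |\dot\Psi|\le3m^2|u|^2|\dot m|+2m^3|u||\dot u|,
 \qquad |\dot m|,\,|\dot u|\le|\dot P|+|\dot P_*|.
\]
Where $m>\lambda$, we have $m=\min\{|P|,|P_*|\}$, and so
\[
 |P|>\lambda,\qquad m\le|P_*|,\qquad m^2\le|P||P_*|,\qquad m|u|\le2|P||P_*|.
\]
This gives \eqref{eq:weight-upper} and \eqref{eq:weight-derivative} without
the $\lambda^3$ terms. Where $m=\lambda$, we have $\dot m=0$ almost
everywhere, and $|u|\le2Q$ gives both bounds with the $\lambda^3$ terms alone.
\end{proof}

\subsection{The force at a fixed time}

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
For $t\in[1,T]$,
\begin{equation}\label{eq:pointwise}
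 |P_*|^3|\dot P_*|^2\le C\frac{|P_*|^3}{t^2}
 +CL\int_{Q^{-3}}^1
 \bigg(\frac1R\int_{\{|Z|\le R\}}|\Psi||\dot Z|\dd\mu\bigg)\frac{\dd R}R.
\end{equation}
\end{lemma}

\begin{proof}
Let $n(R)=\mu\{|Z|\le R\}$. Finiteness of $\mu$ and \eqref{eq:volume} give
$n(R)\le C\min\{1,R^3Q^3\}$. Hence, by \eqref{eq:motion} and \eqref{eq:layer},
\[
 t|\dot P_*|\le\int_0^\infty\frac{n(R)}{R^3}\dd R
 \le C+\int_{Q^{-3}}^1\frac{n(R)}{R^2}\frac{\dd R}R.
\]
Since $\int_{Q^{-3}}^1\dd R/R=3L$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
 t^2|\dot P_*|^2\le C+CL\int_{Q^{-3}}^1\frac{n(R)^2}{R^4}\frac{\dd R}R.
\end{equation}
The condition $\min\{|P|,|u|\}\le r$ confines $P$ to two balls of radius $r$.
By \eqref{eq:volume} and Chebyshev's inequality,
\[
 n(R)\le CR^3r^3+r^{-3}\int_{\{|Z|\le R\}}\min\{|P|,|u|\}^3\dd\mu
 \qquad(r>0).
\]
Taking the infimum over $r$ gives
\[
 n(R)^2\le CR^3\int_{\{|Z|\le R\}}\min\{|P|,|u|\}^3\dd\mu.
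\]
Insert this in \eqref{eq:CS}, multiply by $|P_*|^3/t^2$, and apply
\eqref{eq:weight-lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
For each source and each $R>0$, Lemmas~\ref{lem:crossing} and
\ref{lem:weight} give
\begin{multline*}
 \frac1R\int_{t_0}^{t_1}\one_{\{|Z|\le R\}}|\Psi||\dot Z|\dd t
 \le C|P(t_0)|^2|P_*(t_0)|^3+C\lambda^3Q^2\\
 +C\int_{t_0}^{t_1}\big(\one_{\{|P|>\lambda\}}|P|^2|P_*|^2+\lambda^3Q\big)
 \big(|\dot P|+|\dot P_*|\big)\dd t.
\end{multline*}
Integrate over the source. We have $\int|P|^2\dd\mu\le CT$ by
\eqref{eq:dispersion}, and $\int_1^T\!\int|\dot P|\dd\mu\dd t\le CT\le CQ$ by
\eqref{eq:mean-force} and \eqref{eq:large}. Therefore
\[
 \frac1R\int_{t_0}^{t_1}\!\int_{\{|Z|\le R\}}|\Psi||\dot Z|\dd\mu\dd t
 \le C\cB\qquad\text{for all }R>0.
\]
Now integrate \eqref{eq:pointwise} over $[t_0,t_1]$. By Tonelli's theorem, its
last term contributes at most $CL^2\cB$. Since $\int_1^\infty t^{-2}\dd t=1$,
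the other term contributes at most
\[
 C\max_{[t_0,t_1]}|P_*|^3
 \le C|P_*(t_0)|^3+C\int_{t_0}^{t_1}|P_*|^2|\dot P_*|\dd t\le C\cB.\qedhere
\]
\end{proof}

\section{Closing the estimate and long-time consequences}\label{sec:closing}

Both parts of Theorem~\ref{thm:main} will be read off from the following
bound.

\begin{proposition}[Growth of $P$]\label{prop:growth}
For every $T\ge1$, one has $|P|\le CT^{12/11}$ on $[1,T]\times\Omega$.
\end{proposition}

We keep the notation of Section~\ref{sec:force} and apply
Proposition~\ref{prop:square} twice.

\subsection{Averaging over the target}

\begin{lemma}[Mean force on fast particles]\label{lem:average}
Assume \eqref{eq:large}. For every $\lambda>0$,
\[
 \int_1^TD_\lambda\dd t\le CL^2\lambda^{-1/2}T^{37/14}.
\]
\end{lemma}

\begin{proof}
The quantity $S:=\int_1^T\!\int|P|^3|\dot P|^2\dd\mu\dd t$ is finite, because
its integrand is bounded. By Cauchy--Schwarz and \eqref{eq:dispersion}, for
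every $\lambda>0$,
\begin{equation}\label{eq:D-by-S}
 \int_1^TD_\lambda\dd t
 \le\lambda^{-1/2}\int_1^T\!\int|P|\cdot|P|^{3/2}|\dot P|\dd\mu\dd t
 \le C\lambda^{-1/2}TS^{1/2}.
\end{equation}
Split $D_0$ at $|P|=T^{5/7}$. Using \eqref{eq:slow-force} below this level and
\eqref{eq:D-by-S} above it, we find
\begin{equation}\label{eq:D0}
 \int_1^TD_0\dd t\le CT^{16/7}+CT^{9/14}S^{1/2}.
\end{equation}
Next, apply \eqref{eq:square} on $[1,T]$ with $\lambda=0$ and integrate over
the target. Since $P_*(1)$ is bounded, \eqref{eq:dispersion} and
\eqref{eq:D0} give
\[
 S\le CL^2T\Big(1+\int_1^TD_0\dd t\Big)
 \le CL^2\big(T^{23/7}+T^{23/14}S^{1/2}\big).
\]
Hence $S^{1/2}\le CL^2T^{23/14}$, and \eqref{eq:D-by-S} gives the claim.
\end{proof}

\subsection{The fastest particle}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
If \eqref{eq:large} fails, then $Q\le CT$ and we are done. Otherwise, choose a
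target and a time $t_1\le T$ with $|P_*(t_1)|=Q$. Since $|P_*(1)|\le Q/2$,
there is $t_0\in[1,t_1)$ such that
\[
 \int_{t_0}^{t_1}|\dot P_*|\dd t=\frac Q2.
\]
Then $Q/2\le|P_*|\le Q$ on $[t_0,t_1]$. By Cauchy--Schwarz and
\eqref{eq:square}, for every $\lambda\ge0$,
\begin{equation}\label{eq:fastest}
 \frac{(Q/2)^5}T\le\int_{t_0}^{t_1}|P_*|^3|\dot P_*|^2\dd t
 \le CL^2Q^2\Big(TQ+\lambda^3+\int_1^TD_\lambda\dd t\Big).
\end{equation}
Take $\lambda=T^{37/49}$, so that
$\lambda^3=\lambda^{-1/2}T^{37/14}=T^{111/49}$. Lemma~\ref{lem:average} turns
\eqref{eq:fastest} into
\[
 Q^3\le CL^2T^2Q+CL^4T^{160/49}.
\]
Whichever term on the right is larger, it follows that
$Q\le CL^{4/3}T^{160/147}$. Finally,
$L^{4/3}=(\log Q)^{4/3}\le CQ^{1/441}$ and
$\frac{160}{147}\cdot\frac{441}{440}=\frac{12}{11}$. Thus $Q\le CT^{12/11}$.
\end{proof}

\subsection{Velocity support and field decay}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
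Proposition~\ref{prop:growth} gives $|P(t)|\le C_1t^{12/11}$ on $\Omega$ for
all $t\ge1$, with $C_1=C_1(f_0)$. Integrating $\dot Y=P/t^2$ from the bounded
initial positions gives $|Y(t)|\le Ct^{1/11}$. Since $V=Y+P/t$ and the flow
maps $\Omega$ onto $\supp f(t)$, we obtain $R_f(t)\le Ct^{1/11}$.

For the field, apply \eqref{eq:slow-field} with $\lambda=C_1t^{12/11}$, a level
that no particle exceeds at time $t$. For every $x\in\R^3$,
\[
 |E(t,x)|\le\frac1{4\pi t^2}\int\frac{\dd\mu}{|Y-x/t|^2}
 \le Ct^{-2+1/3+16/11}=Ct^{-7/33}.
\]
Undoing the translation of time replaces $t$ by $1+t$ in both bounds.
\end{proof}

\begin{remark}[Origin of the exponent]
With $\lambda=0$ in \eqref{eq:fastest}, estimate \eqref{eq:D0} and the bound
for $S$ give $Q\le CL^{4/3}T^{1+2/21}$. This is the power in \eqref{eq:wang},
with a larger logarithm. A positive $\lambda$ makes $m$ constant while the
source is slow, so changes in the speed of slow sources no longer contribute
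to $\dot m$. This accounts for the gain in the power.
\end{remark}

\begin{remark}[Logical dependencies]
The only facts used without proof are the existence of the classical solution
and its basic properties, stated after \eqref{eq:data}.
Lemma~\ref{lem:dispersion}, estimate \eqref{eq:slow-field} and
Lemma~\ref{lem:crossing} are known in substance and were reproved above. The
simplification comes from the weight $\Psi=m^3|u|u$ and the resulting
inequality \eqref{eq:square}, whose average closes using only the mass, the
$L^\infty$ bound for $f$, and the second moment of $P$.
\end{remark}

\end{document}
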